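# Persistence of the Shnirelman Peak in Two-Level Boson Systems with Random k-Body Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider $n$ bosons in two degenerate levels with a Gaussian random $k$-body interaction. With time-reversal invariance, we prove that a positive fraction of the spectrum consists of doublets split by at most $\exp(-n^{1/5})$, whenever $k\ge2$ and $k/n$ stays bounded away from one. The fraction tends to one if $k\to\infty$ and $k/n\to0$. For $k$ proportional to $n$, the doublets are produced by Anderson localization in phase space. We also obtain the nearest-neighbor distribution for $n\to\infty$ at fixed $k$. As $k$ grows, it tends to $\frac12\delta(s)+\frac14e^{-s/2}$ with time-reversal invariance, and to $e^{-s}$ without it.

## I. Introduction

The embedded ensembles adapt random matrix theory to $n$ particles that interact $k$ at a time [1]. A basic question is how large $k$ must be for Wigner–Dyson statistics to set in. For fermions in many levels, the criterion $2k>n$ was proposed in Ref. [2]. Bosons also admit a dense limit, $n\to\infty$ at fixed $k$ and fixed number of levels, in which the ensemble is not ergodic [3]. The recent double-scaled solution [4] concerns a growing number of levels and does not treat spacings.

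The two-level case extends the two-mode model of a condensate in a double well [5]. Its classical limit is integrable, although for $k=n$ it is a canonical Gaussian ensemble [6]. Hernández-Quiroz and Benet [7] found numerically that time-reversal invariance produces a large peak at zero spacing, which for $n=2000$ disappears near $k=1850$. They attributed it to Shnirelman doublets [8], quantized on pairs of time-reversed tori, and reported an exponential tail that they left unexplained. Later work examined fidelity decay in this ensemble [9]. To our knowledge, neither the weight of the peak nor its fate when $k$ grows with $n$ has been determined.

In this paper we prove that the peak survives at every ratio $k/n<1$, and that it involves almost all levels when $1\ll k\ll n$. We also derive the exponential tail in the dense limit. The effective Planck constant is $k/n$, so torus quantization is unavailable for $k\propto n$, and we use localization instead.

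That localization can create a Shnirelman peak is known from kicked rotors and rough billiards [10]. Mavi and Schenker [11] treated resonant doublets rigorously in a lattice model. The passage from percolation to localization follows work on Landau levels [12], and our induction combines ideas of multiscale analysis and fractional moments [13].

Section II defines the ensemble and Sec. III states the results. Section IV describes the phase space. Section V contains the proofs concerning doublets and spacings, and Sec. VI summarizes.

## II. The $k$-body two-level boson ensemble

On the $n$-boson space, of dimension $N=n+1$, let

$$
H=\binom nk^{-1}\sum_{r,s=0}^k v_{rs}\,
\frac{(b_1^\dagger)^r(b_2^\dagger)^{k-r}\,b_1^s\,b_2^{k-s}}{\sqrt{r!(k-r)!\,s!(k-s)!}} .
$$

The matrix $v$ is Hermitian, centered and Gaussian, with

$$
\mathbb E\,v_{rs}v_{r's'}=\delta_{rs'}\delta_{sr'}+\delta_{\beta1}\delta_{rr'}\delta_{ss'} .
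$$

Thus $v$ is real in the time-reversal invariant case $\beta=1$, and complex for $\beta=2$.

This is the Hamiltonian of Ref. [7] divided by $\binom nk$. With this normalization, $H$ is the compression of $v\otimes1$ to symmetric states. Hence $v\mapsto H$ preserves positivity and the identity, and $\|H\|\le\|v\|$. We write $E_1\le\dots\le E_N$ for the levels, assume $k<n$, and set

$$
\hbar=k/n,\qquad \kappa=n/(n-k).
$$

## III. Spectral statistics as a function of $k$

A *$\delta$-doublet* is a pair of consecutive levels differing by at most $\delta$. Put $\delta_n=\exp(-n^{1/5})$. Let $f(n,k)$ be the mean fraction of levels in a largest family of disjoint $\delta_n$-doublets.

**Theorem 1.** *Let $\beta=1$.*

*(a) There is an absolute constant $p$ such that, for all large $n$,*

$$
f(n,k)\ge \exp[-(2\kappa)^p]\qquad\text{whenever } k\ge2 \text{ and } (2\kappa)^p\le\sqrt{\ln n}.
$$

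*(b) For every $\varepsilon>0$ there are $k_0$ and $\alpha>0$ such that $f(n,k)\ge1-\varepsilon$ for all large $n$ and $k_0\le k\le\alpha n$.*

Any unfolding whose slope is polynomially bounded in $n$ sends $\delta_n$ to zero. The spacing distribution therefore keeps an atom at $s=0$ for every ratio $k/n<1$, and cannot converge to the Wigner–Dyson law. Part (a) gives $n^{1-o(1)}$ doublets even for $n-k=2n/(\ln n)^{1/(2p)}$.

The next theorem locates the doublets. For $E_0>0$, let $U(\delta,E_0)$ be the least number of levels left over when those in $[E_0,\infty)$ are grouped into disjoint $\delta$-doublets. Negative energies follow from the symmetry $v\to-v$.

**Theorem 2.** *Let $\beta=1$ and let $n$ be large.*

*(a) For every $\ell\ge\ln n$,*

$$
\mathbb E\,U(e^{-\ell},E_0)\le C\kappa N\,\frac{\ell\ln\ell}{\sqrt k}
$$

*in each of two cases:*

- *(i) $E_0\ge(2\kappa)^{p_0}$, where $p_0$ and $C$ are absolute constants;*
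- *(ii) $E_0>0$ is fixed and $\hbar\le\hbar_0$, where $\hbar_0>0$ and $C$ depend only on $E_0$.*

*(b) For fixed $E_0>0$ and $2\le k\le\sqrt n$, one has $\mathbb E\,U(\delta_n,E_0)\le CNk^{-1/2}\ln k$.*

For $k\propto n$, almost all levels in these energy ranges are thus paired within $e^{-\ell}$, for any $\ell=o(\sqrt n/\ln n)$.

In the dense limit we obtain the whole distribution. Let $h$ be the classical Hamiltonian on the sphere, defined in Eq. (2) below. Write $|\cdot|$ and $dx$ for normalized area. We unfold each spectrum by its own Weyl law, $e_j=N|\{h\le E_j\}|$, and let $P_{n,k}$ be the ensemble-averaged distribution of the spacings $e_{j+1}-e_j$.

A regular level set of $h$ consists of closed curves (tori) with periods $T_i$. Put $w_i=T_i/\sum_jT_j$. For $\beta=1$, a torus and its time-reversed image form one *class*, and the torus is *self-retracing* if the two coincide. For $\beta=2$, each torus is its own class.

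**Theorem 3.** *For fixed $k\ge1$, $P_{n,k}$ converges weakly to the law $P_k$ determined by*

$$
\int(t-s)_+\,P_k(dt)=\mathbb E\int \prod_{\rm classes}(1-w_is)_+\,dx,\qquad s\ge0, \tag{1}
$$

*with the weights evaluated at energy $h(x)$. For $\beta=1$, $P_k(\{0\})$ is half the mean area of the non-self-retracing tori. For $\beta=2$ it vanishes. As $k\to\infty$,*

$$
P_k\to\tfrac12\delta(s)+\tfrac14e^{-s/2}\quad(\beta=1),\qquad P_k\to e^{-s}\quad(\beta=2).
$$

Until Sec. V D we take $\beta=1$. Positive constants $C,c$ may change from line to line and may depend on a fixed energy threshold. For a random variable $Y\ge0$ we write $[Y]_s=(\mathbb EY^s)^{1/s}$.

## IV. Coherent states and the classical phase space

### A. Coherent-state representation

To a point $x=(\vartheta,\psi)$ of the sphere $X$ associate $|x\rangle=(\cos\frac\vartheta2,\,e^{i\psi}\sin\frac\vartheta2)$ and its tensor powers $|x\rangle_m$. The projectors on $|x\rangle_m$ integrate to $1/(m+1)$ times the identity.

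Complex conjugation acts as the reflection $\sigma:\psi\to-\psi$. Its fixed circle $\Gamma$ separates the hemispheres $X_\pm=\{\pm\sin\psi>0\}$. Define

$$
a(x,y)={}_k\langle x|v|y\rangle_k,\qquad h(x)=a(x,x). \tag{2}
$$

The map $v\mapsto h$ is a bijection from Hermitian matrices onto real polynomials of degree at most $k$ on the sphere. Real matrices correspond to $\sigma$-invariant polynomials.

The isometry $(V\phi)(x)=\sqrt N\,{}_n\langle x|\phi\rangle$ gives operators $K=VHV^*$ and $\Pi=VV^*$ on $L^2(X)$, with kernels

$$
K(x,y)=N\,a(x,y)\langle x|y\rangle^{n-k},\qquad \Pi(x,y)=N\langle x|y\rangle^n .
$$

For $\Lambda\subset X$, let $K_\Lambda=1_\Lambda K1_\Lambda$ on $L^2(\Lambda)$. Put $G_\Lambda(z)=(K_\Lambda-z)^{-1}$ and $G=G_X$.

The distance $d(x,y)$ is $\sqrt k/2$ times the angle between $x$ and $y$. A ball $B(x,r)$ then has area at most $r^2/k$, and

$$
|\langle x|y\rangle|=\cos\frac{d}{\sqrt k}\le e^{-d^2/2k},\qquad
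(k+1)\int_{d(x,y)>R}|\langle x|y\rangle|^{2k}dy\le e^{-R^2}. \tag{3}
$$

Matrix elements of $v$ between unit vectors have second moment at most $2$. Hence

$$
\mathbb E\|1_\Lambda K\|_{\rm HS}^2\le \frac{2N^2|\Lambda|}{n-k+1}\le2\kappa N|\Lambda| . \tag{4}
$$

Let $M(B)$ be the supremum of $|a(x,y)|$ over $x,y$ within distance $2$ of a set $B$.

**Lemma 1.** *Let $B,B_1,B_2$ have diameter at most $L$, with $L\ge1$.*

*(a) $\mathbb P(M(B)>t)\le CL^4e^{-ct^2}$.*

*(b) For $x,y$ within distance $1$ of $B$,*

$$
|a(x,y)-h(x)\langle x|y\rangle^k|+|h(x)-h(y)|\le CM(B)\,d(x,y).
$$

*(c) If $B_1,B_2\subset X_+$ are more than $2R$ apart, $v$ can be coupled to mutually independent matrices $v_1,v_2$, each distributed as $v$, whose kernels satisfy*

$$
\big[\sup\nolimits_{B_i\times B_i}|a-a_i|\big]_2\le CL^2e^{-cR^2}.
$$

*Proof.* (a) Insert the resolution of the identity twice. For $x\in B(x_0,1)$ and $y\in B(y_0,1)$, Eq. (3) gives

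$$
|a(x,y)|\le Ck^2\iint e^{-d(x_0,x')^2/4-d(y_0,y')^2/4}\,|a(x',y')|\,dx'dy'. \tag{5}
$$

The weight has bounded total mass. By Minkowski's inequality, the right side has $[\,\cdot\,]_m\le C\sqrt m$ for all $m\ge1$, and hence a Gaussian tail. Now sum over $CL^4$ pairs of unit balls.

(b) Let $\zeta$ be the stereographic coordinate of $y$ centered at $x$, so that $|\zeta|=\tan(d/\sqrt k)$. The function $a(x,y)/\langle x|y\rangle^k$ is a polynomial in $\zeta$. It equals $h(x)$ at zero and is bounded by $\sqrt e\,M(B)$ for $|\zeta|\le k^{-1/2}$. For $d\le\pi/4$, the Schwarz lemma bounds the first term, and exchanging $x$ and $y$ then bounds the second. For larger $d$ the claim is trivial.

(c) Let $\xi$ be complex white noise on $X\times X$. The matrix

$$
\Xi=(k+1)\iint|x'\rangle_k\,{}_k\langle y'|\;\xi(dx',dy')
$$

has independent standard complex Gaussian entries, so we may take $v=\operatorname{Re}(\Xi+\Xi^T)$, entrywise.

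Let $O_i$ be the $R$-neighborhood of $B_i\cup\sigma B_i$. These sets are disjoint, since $d(x,\sigma y)\ge d(x,y)$ for $x,y\in X_+$. Define $v_i$ by keeping $\xi$ on $O_i\times O_i$ and using a fresh independent noise elsewhere. By Eq. (3), $\mathbb E|a-a_i|^2\le Ce^{-R^2/4}$ when both arguments are within $R/2$ of $B_i$, and it is bounded everywhere. Apply Eq. (5) to $a-a_i$. ∎

### B. Phase-space structure for large $k$

Both of our inductions use the scales

$$
R_j=L_j^{2/3},\qquad L_{j+1}=2L_j+5R_j,\qquad L_0\ge1,
$$

which obey $2^jL_0\le L_j\le C2^jL_0$.

**Lemma 2.** *Let $Q\ge e$ and $\gamma L_0^{4/3}\ge14\ln Q$. Suppose nonnegative numbers satisfy $g_0\le Q^{-7}$ and*

$$
g_{j+1}\le Q^{(j+1)^2}\max\{g_j^2,\ e^{-\gamma L_j^{4/3}}\}. \tag{6}
$$

*Then $g_j\le Q^{-2^j}$.*

*Proof.* The exponential is at most $Q^{-7\cdot2^{j+1}}$. Induction gives $g_j\le Q^{-m_j2^j}$ with $m_j=7-\sum_{i\le j}i^22^{-i}\ge1$. ∎

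The covariance of $h$ is $|\langle x|y\rangle|^{2k}+\delta_{\beta1}|\langle x|\sigma y\rangle|^{2k}$. Around points whose distance to $\Gamma$ tends to infinity, it converges with all derivatives to $e^{-|x-y|^2}$. Thus $h$ converges in law, locally in $C^2$, to the planar Bargmann–Fock field $F$.

We use the following theorem of Rivera and Vanneuville [14]. For $u>0$, the set $\{F\le u\}$ crosses a rectangle of fixed shape and size $L$ lengthwise with probability at least $1-e^{-cL}$. Four such crossings give a circuit around the origin.

We transfer this to the sphere by renormalization with slowly increasing levels, as in Ref. [15]. Write $X_r=\{x\in X_+:d(x,\Gamma)\ge r\}$.

**Lemma 3.** *For each $u>0$ there is $b$ such that, uniformly in $k$ and $x$, the probability of a path in $X_b\cap\{h>u\}$ from $B(x,1)$ to distance $L$ from $x$ is at most $Ce^{-cL}$.*

*Proof.* Let $g_j$ be the supremum over $x$ of this probability at distance $L_j$ and level $u_j=u(1-\frac1{j+2})$.

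A path counted by $g_{j+1}$ ends in one of $CL_j$ balls $B(y,1)$ with $d(x,y)=L_{j+1}$. It contains a crossing to distance $L_j$ around each of $x$ and $y$. Apply Lemma 1(c) to $B(x,L_j)\cap X_b$ and $B(y,L_j)\cap X_b$. Unless a coupling error exceeds $u_{j+1}-u_j$, the two crossings occur at level $u_j$ for independent fields. Markov's inequality gives

$$
g_{j+1}\le CL_j\big(g_j^2+(j+1)^2L_j^2e^{-cR_j^2}\big).
$$

This is Eq. (6) with $Q=(CL_0)^C$ and $\gamma=c$, where the constants do not depend on $b$.

A circuit in $\{F\le u/4\}$ blocks the initial crossing. By local convergence, $g_0\le Ce^{-cL_0}$ once $b$ is large in terms of $L_0$. Choose first $L_0$ and then $b$, and apply Lemma 2. ∎

## V. Shnirelman doublets and their splittings

### A. Wave functions and time-reversal symmetry

A *cluster* $\mathcal C$ is a maximal run of levels with successive gaps at most $\delta$. Let $P_{\mathcal C}$ be its spectral projector, transported to $L^2(X)$ by $V$.

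**Lemma 4.** *For any $A\subset X_+$,*

$$
U(\delta,E_0)\le1+4N|X_+\setminus A|+4N\sum_{\mathcal C\subset[E_0,\infty)}\|1_AP_{\mathcal C}1_{X_-}\| .
$$

*Proof.* At most one cluster straddles $E_0$. Any other leaves a level unpaired only if its size is odd.

Let $S=1_{X_+}-1_{X_-}$. For real $\phi$ we have $V\phi(\sigma x)=\overline{V\phi(x)}$. Hence $P_{\mathcal C}SP_{\mathcal C}$ is an antisymmetric matrix in a basis of real eigenvectors of $H$. In odd dimension it annihilates a unit vector, so $\|(1-P_{\mathcal C})SP_{\mathcal C}\|=1$. Therefore

$$
8\|1_{X_+}P_{\mathcal C}1_{X_-}\|_{\rm HS}^2=\|[P_{\mathcal C},S]\|_{\rm HS}^2\ge2 .
$$

Sum over the odd clusters and split $X_+$ into $A$ and $X_+\setminus A$. The squared norms for the second part sum to at most $\operatorname{Tr}(1_{X_+\setminus A}\Pi)=N|X_+\setminus A|$. For the first part use $\|T\|_{\rm HS}^2\le N\|T\|$, valid for contractions of rank at most $N$. ∎

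Next comes a tunneling estimate of Combes–Thomas type [16]. Fix $u>0$, and let $A^*$ be the union of $A$ and all paths in $\{h>u\}$ that start in $A$.

**Lemma 5.** *Let $A\subset\Lambda$, $M\ge\max\{1,M(\Lambda)\}$ and $M\sqrt\hbar\le c$. There is a set $D$ with $A\subset D\subset\Lambda$, lying within distance $1/M$ of $A^*$, such that*

$$
\|[K_\Lambda,1_D]\phi\|\le\epsilon_M\|\phi\|,\qquad \epsilon_M=CM^2e^{-c/(M^2\sqrt\hbar)},
$$

*whenever $\operatorname{Re}z\ge4u$ and $(K_\Lambda-z)\phi$ vanishes outside $A$.*

*Proof.* Put $\rho=d(\cdot,A^*)$, $\omega=c/M$ and $\Omega=\Lambda\cap\{0<\rho<\omega\}$. By Lemma 1(b), $h$ varies by less than $u$ within distance $\omega$ of a point of $\Lambda$. Thus $h\le2u$ on $\Omega$, since otherwise a short geodesic in $\{h>u\}$ would join the point to $A^*$.

On $\Omega$ let $q=2u-h\ge0$. Lemma 1(b) and the inequality $|q(x)-\sqrt{q(x)q(y)}|\le|q(x)-q(y)|$ give

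$$
K(x,y)=2u\,\Pi(x,y)-\sqrt{q(x)}\,\Pi(x,y)\sqrt{q(y)}+O\big(MNd\,e^{-d^2/4\hbar}\big).
$$

By the Schur test, $K_\Omega\le2u+CM\sqrt\hbar\le3u$.

Let $\tau=(\omega/2-|\rho-\omega/2|)_+$, which is 1-Lipschitz and vanishes on $\Lambda\setminus\Omega$. Let $\mu=c/(M\sqrt\hbar)$ and $K^\mu=e^{\mu\tau}K_\Lambda e^{-\mu\tau}$. The Schur test also gives

$$
\|K^\mu\|\le CM,\qquad \|K^\mu-K_\Lambda\|\le CM\mu\sqrt\hbar\le u/2 .
$$

The function $(K^\mu-z)e^{\mu\tau}\phi$ vanishes on $\Omega$. Pair it with $\chi=1_\Omega e^{\mu\tau}\phi$ and take real parts. This gives $\frac u2\|\chi\|^2\le CM\|\chi\|\|\phi\|$, so $\|e^{\mu\tau}\phi\|\le CM\|\phi\|$.

Take $D=\Lambda\cap\{\rho\le\omega/2\}$. Wherever the kernel of $[K_\Lambda,1_D]$ is nonzero, $\tau(y)\ge\omega/2-d(x,y)$. Hence $\|[K_\Lambda,1_D]e^{-\mu\tau}\|\le CMe^{-\mu\omega/2}$, and the claim follows. ∎

### B. Localization in phase space

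We first need a Wegner estimate, obtained by averaging over one Gaussian direction [17].

**Lemma 6.** *Let $\operatorname{diam}\Lambda\le L$, $L\ge1$, and $\Theta=\kappa L^2/\hbar$. Then $[\|G_\Lambda(z)\|]_{1/8}\le C\Theta^4$, uniformly over nonreal $z$ with $\operatorname{Re}z\ge E_0$.*

*Proof.* Let $0<\varepsilon\le\min\{1,E_0/2\}$. By Eq. (4), the event $\mathcal G=\{\|1_\Lambda K\|_{\rm HS}\le\varepsilon^{-1/8}\}$ fails with probability at most $C\Theta\varepsilon^{1/4}$.

Let $O$ be the $R$-neighborhood of $\Lambda\cup\sigma\Lambda$, where $R^2=\ln(C\Theta\varepsilon^{-1/4})$. Put

$$
v_*=(k+1)\int_O|x\rangle_k\,{}_k\langle x|\,dx .
$$

This matrix is real, with $0\le v_*\le1$ and $\operatorname{Tr}v_*^2\le C(L+R)^2$. In the orthogonal decomposition $v=v_\perp+tv_*$, the Gaussian variable $t$ is independent of $v_\perp$ and has density at most $C(L+R)$.

The operator $dK_\Lambda/dt$ is positive. By Eq. (3), it falls short of $1_\Lambda\Pi1_\Lambda$ by a positive operator of trace at most $N|\Lambda|e^{-R^2}\le E_0^2\varepsilon^{1/4}/8$.

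On $\mathcal G$, at most $C\varepsilon^{-1/4}$ eigenvalues of $K_\Lambda$ are at least $E_0/2$. Their normalized eigenvectors satisfy

$$
E_0/2\le\|1_\Lambda K\Pi\phi\|\le\varepsilon^{-1/8}\|\Pi\phi\|,
$$

so these eigenvalues move with speed at least $E_0^2\varepsilon^{1/4}/8$.

The ordered positive eigenvalues are nondecreasing for all $t$. The set of $t$ for which $\mathcal G$ holds and one of them lies within $\varepsilon$ of $\operatorname{Re}z$ therefore has measure at most $C\varepsilon^{1/2}$. Altogether,

$$
\mathbb P(\|G_\Lambda\|\ge1/\varepsilon)\le C(L+R)\varepsilon^{1/2}+C\Theta\varepsilon^{1/4}\le C\Theta\varepsilon^{1/4}.
$$

Integrating this tail proves the lemma. ∎

**Proposition 7.** *In cases (i) and (ii) of Theorem 2, for $E\ge E_0/2$, $0<\eta\le1$ and $t\ge C\ln n$,*

$$
\mathbb E\|1_{X_{\kappa t}}G(E\pm i\eta)1_{X_-}\|\le Cn^2\eta^{-2}e^{-ct/\ln t}.
$$

*Proof.* After adjusting $p_0$ and $\hbar_0$, it suffices to treat $E\ge E_0$. In case (i) we use Lemma 6 with threshold $1$, so all constants are absolute.

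Put $s_j=1/(48(j+1))$ and

$$
g_j=\sup\big[\|1_AG_\Lambda(z)1_{A'}\|\big]_{s_j}.
$$

The supremum is over nonreal $z$ with $\operatorname{Re}z\ge E_0$, sets $\Lambda\subset X_{b_0}$ of diameter at most $5L_j$, and $A,A'\subset\Lambda$ with $d(A,A')\ge L_j$. We choose $L_0$ and $b_0$ below.

*Step 1: recursion.* Take sets admissible at scale $j+1$, and write $L=L_j$, $R=R_j$. Suppose first that $A$ and $A'$ have diameter at most one.

Let $\Lambda_1,\Lambda_2$ be their $(L+R)$-neighborhoods in $\Lambda$, with resolvents $G_1,G_2$. These sets have diameter at most $5L$ and are at least $3R$ apart. Two resolvent identities give

$$
1_AG_\Lambda1_{A'}=-1_AG_1KG_21_{A'}+(1_AG_1K1_{\Lambda\setminus\Lambda_1})\,G_\Lambda\,(1_{\Lambda\setminus\Lambda_2}KG_21_{A'}). \tag{7}
$$

Let $Y_1$ be the norm of the block of $G_1$ between $A$ and the points at distance at least $L$ from $A$. Define $Y_2$ likewise for $A'$. Apply Lemma 1(c) to $\Lambda_1,\Lambda_2$, and use a tilde for quantities on $\Lambda_i$ computed from $v_i$. Then $\tilde Y_1,\tilde Y_2$ are independent, and $[\tilde Y_i]_{s_j}\le g_j$.

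Let $J$ be the Hilbert–Schmidt norm of the part of the kernel of $K_\Lambda$ with $d(x,y)\ge R$. Set

$$
\Delta=\max_i\{J,\|K_{\Lambda_i}-\tilde K_{\Lambda_i}\|\},\qquad
W=\max_i\{1,\|K_\Lambda\|,\|G_\Lambda\|,\|G_i\|,\|\tilde G_i\|\}.
$$

Equations (3) and (4), with Lemmas 1(c) and 6, give

$$
[W]_{1/8}\le(C\kappa L/\hbar)^C,\qquad[\Delta]_2\le(C\kappa L/\hbar)^Ce^{-cR^2/\kappa}.
$$

Since $Y_i\le\tilde Y_i+W^2\Delta$, the $i$th parenthesis in Eq. (7) has norm at most $WY_i+WJ\le W\tilde Y_i+2W^3\Delta$. Its norm is also at most $W^2$, and $\tilde Y_i\le W$. Therefore

$$
\|1_AG_\Lambda1_{A'}\|\le W^6(\tilde Y_1\tilde Y_2+5\Delta).
$$

Apply Hölder's inequality with $1/s_{j+1}=48+1/s_j$. Independence gives $[\tilde Y_1\tilde Y_2]_{s_j}\le g_j^2$.

General sets $A,A'$ split into $CL^4$ pairs of pieces of diameter at most one. For $s\le1$, a sum of $m$ terms costs a factor $m^{1/s}$ in $[\,\cdot\,]_s$. We obtain Eq. (6) with

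$$
Q=(C\kappa L_0/\hbar)^C,\qquad\gamma=c/\kappa .
$$

*Step 2: initial scale in case (ii).* Take $u=E_0/4$, $L_0=C_1\ln(1/\hbar)$ and $b_0=b+L_0$, with $b$ from Lemma 3. By Lemmas 1(a) and 3, outside an event of probability $Ce^{-cL_0}$ we have $M(\Lambda)\le L_0$, and $A^*$ stays within $L_0/2$ of $A$.

Apply Lemma 5 with $M=L_0$ to $\phi=G_\Lambda1_A\phi_0$. Then $D\cap A'=\emptyset$ and

$$
(K_\Lambda-z)1_{\Lambda\setminus D}\phi=-[K_\Lambda,1_D]\phi .
$$

Thus $\|1_{A'}G_\Lambda1_A\|\le\epsilon_M\|G_\Lambda\|^2$, and $\epsilon_M\le e^{-L_0}$ for small $\hbar$.

Hölder's inequality and Lemma 6, used also on the exceptional event, give $g_0\le(CL_0/\hbar)^Ce^{-cL_0}$. The hypotheses of Lemma 2 hold if $C_1$ is chosen large and then $\hbar_0\le1/2$ small.

*Step 3: initial scale in case (i).* Step 2 with threshold $1$ covers all $\hbar$ below an absolute constant. For larger $\hbar$, take $b_0=1$ and $L_0=C_1\kappa$, with $C_1$ so large that $\gamma L_0^{4/3}\ge14\ln Q$.

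The identity $G_\Lambda=(G_\Lambda K_\Lambda-1)/z$ gives $\|1_AG_\Lambda1_{A'}\|\le\|G_\Lambda\|\|K_\Lambda\|/E_0$. Hence $g_0\le(C\kappa)^C/E_0\le Q^{-7}$ when $p_0$ is large.

*Step 4: conclusion.* In both cases $\ln Q\ge cL_0/\kappa$, so Lemma 2 gives $g_j\le e^{-cL_j/\kappa}$. Also $L_0\ge\kappa$ and $b_0+L_0\le C\kappa\ln n$. Choose the largest $j$ with $b_0+2L_j\le\kappa t$. Then $L_j\ge c\kappa t$ and $s_j\ge c/\ln t$.

Split $X_{\kappa t}$ into at most $Ck$ pieces $A$ of diameter at most one. With $\Lambda=X$ in the notation of Step 1, we have $\Lambda_1\subset X_{b_0}$, and one resolvent identity gives

$$
\|1_AG1_{X_-}\|\le\eta^{-1}\big(Y_1\|K\|+\eta^{-1}J\big).
$$

Since $Y_1\le1/\eta$, we have $\mathbb EY_1^2\le\eta^{-2}g_j^{s_j}\le\eta^{-2}e^{-ct/\ln t}$. Moreover, $\mathbb E\|K\|^2\le2N^2$ and $\mathbb EJ^2\le2N^2e^{-ct}$. Apply Cauchy–Schwarz and sum over the pieces. ∎

### C. Number of doublets

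*Proof of Theorem 2(a).* Put $\delta=e^{-\ell}$ and $\eta=\delta/n^2$. The event $\|v\|>n^2$ has probability $O(n^{-2})$ and may be discarded.

Extend the interval spanned by each cluster by $\delta/2$ on both sides. For clusters in $[E_0,\infty)$, the resulting intervals $I_{\mathcal C}$ are disjoint and lie in $[E_0/2,n^2+1]$. Their endpoints are at least $\delta/2$ from the spectrum of $K$, so

$$
\Big\|P_{\mathcal C}-\frac1\pi\int_{I_{\mathcal C}}\operatorname{Im}G(E+i\eta)\,dE\Big\|\le\frac{2\eta}{\delta}.
$$

Use Lemma 4 with $A=X_{\kappa t}$, for which $|X_+\setminus A|\le\kappa t/\sqrt k$. Proposition 7 gives

$$
\mathbb EU\le C+4N\kappa t/\sqrt k+Cn^9\delta^{-2}e^{-ct/\ln t}.
$$

Taking $t$ to be a large multiple of $\ell\ln\ell$ proves the claim. ∎

*Proof of Theorem 2(b).* Take $\Lambda=X$, $u=E_0/4$, $M=\ln n$ and $A=X_r$ with $r=C\ln k$. By Lemmas 1(a) and 3, with probability at least $1-C/k$ we have $M(X)\le M$ and $A^*\subset X_{b+1}$. Lemma 5 then supplies a set $D$ with $A\subset D\subset X_+$.

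Let $\phi$ be a normalized eigenvector with eigenvalue $E\in\mathcal C\subset[E_0,\infty)$. Since $(K-E)1_D\phi=[K,1_D]\phi$, we have $\|(1-P_{\mathcal C})1_D\phi\|\le\epsilon_M/\delta_n$. Consequently

$$
\|1_AP_{\mathcal C}1_{X_-}\|\le\|[1_D,P_{\mathcal C}]\|\le\sqrt N\,\epsilon_M/\delta_n . \tag{8}
$$

For $k\le\sqrt n$ we have $\epsilon_M\le C(\ln n)^2\exp[-cn^{1/4}/(\ln n)^2]$. The right side of Eq. (8) is thus smaller than every inverse power of $n$, and Lemma 4 concludes. ∎

*Proof of Theorem 1.* Let $\nu$ be the mean normalized level density. By symmetry,

$$
f(n,k)\ge2\nu[E_0,\infty)-2\,\mathbb EU(\delta_n,E_0)/N. \tag{9}
$$

The measure $\nu$ is the average over $v$ and $x$ of the spectral measure of $|x\rangle_n$, whose mean is $h(x)$.

(b) The quantity $a(y,x)-h(x)\langle y|x\rangle^k$ is a matrix element of $v$ between $|x\rangle_k$ and the component of $|y\rangle_k$ orthogonal to it. Hence

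$$
\mathbb E\|(H-h(x))|x\rangle_n\|^2\le2N\int\big(1-|\langle x|y\rangle|^{2k}\big)|\langle x|y\rangle|^{2(n-k)}dy\le2\kappa\hbar .
$$

As $\operatorname{Var}h(x)\ge1$, Chebyshev's inequality gives $\nu(-E_0,E_0)\le2E_0+2\kappa\hbar/E_0^2$.

Choose $E_0$ small, then $\alpha$ small, then $k_0$ large. The last term of Eq. (9) is $O(k^{-1/2}\ln k)$ for $k\le\sqrt n$, by Theorem 2(b). It is $O(n^{-1/20}\ln n)$ for $\sqrt n\le k\le\alpha n$, by Theorem 2(a).

(a) Jensen's inequality gives

$$
\int(E-E_0)_+\,d\nu\ge\mathbb E\int(h-E_0)_+\,dx\ge ce^{-E_0^2}.
$$

By Eq. (4), $\int E^2d\nu\le2\kappa$. Cauchy–Schwarz then yields $\nu[E_0,\infty)\ge c\kappa^{-1}e^{-2E_0^2}$. For $k\ge\sqrt n$, take $E_0=(2\kappa)^{p_0}$ in Eq. (9):

$$
f(n,k)\ge c\kappa^{-1}e^{-2(2\kappa)^{2p_0}}-C\kappa n^{-1/20}\ln n .
$$

This proves the claim in that range if $p$ is large. Part (b) covers $k_0\le k\le\sqrt n$.

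It remains to show $\liminf_nf(n,k)>0$ for each fixed $k\ge2$, after which we enlarge $p$. Put $x_2=\sin\vartheta\sin\psi$, and let $v_0$ be the real matrix with symbol $8x_2^2-2$. The event $\|v-v_0\|\le1$ has positive probability.

On this event, $\|H\|$ is bounded and $\operatorname{Tr}(H-1)_+\ge N\int(h-1)_+\,dx\ge cN$. So at least $cN$ levels exceed $1$. For $A=\{x_2\ge\varepsilon\}$ with $0<\varepsilon\le1/4$, we have $h\le0$ on $\partial A$, and hence $A^*=A$. For large $n$, Eq. (8) applies with $E_0=1$, and Lemma 4 gives $U\le2\varepsilon N+2$. Take $\varepsilon$ small. ∎

### D. Spacing distribution in the dense limit

We now prove Theorem 3, for both values of $\beta$.

*Quantization.* The Berezin–Toeplitz operator of a spherical harmonic of degree $j$ has as coherent-state expectation the same harmonic, multiplied by $n!(n+1)!/[(n-j)!(n+j+1)!]$. This factor is rational in $n$ and tends to one. For fixed $k$, $H$ is therefore a Berezin–Toeplitz operator with principal symbol $h$.

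We use Charles's Bohr–Sommerfeld theorem [18]. On a compact interval of regular values, the levels are given, with multiplicity and up to $O(n^{-2})$, by the solutions of

$$
\theta_i(E):=nS_i(E)+S_i^{(1)}(E)\in\mathbb Z,
$$

with one condition for each torus $\gamma_i$. Here $S_i$ is the area on the side of $\gamma_i$ toward which $h$ decreases, so $S_i'\propto T_i$. The smooth correction $S_i^{(1)}$ consists of integrals along $\gamma_i$ of the geodesic curvature and the subprincipal symbol. For $\beta=1$, mirror tori thus have identical conditions.

After unfolding, each class locally gives an arithmetic progression of spacing $1/w_i$ and phase $\theta_i$. We must show that the phases become independent. Rational independence of the periods cannot be assumed: for $k=2$, two tori of equal energy are parallel cycles of an elliptic curve and have equal periods.

**Lemma 8.** *For almost every $(v,E)$, the differentials $\partial_vS_i$, one for each class, are linearly independent.*

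*Proof.* Under a variation $\dot h$, the change of $S_i$ is a constant times $\oint_{\gamma_i}\dot h\,d\tau$, where $\tau$ is the classical time. A linear relation therefore gives a nonzero real combination $\gamma$ of tori with

$$
\oint_\gamma\dot h\,d\tau=0\quad\text{for all polynomials $\dot h$ of degree at most }k. \tag{10}
$$

For $\beta=1$ we first add to the combination its mirror image, so that Eq. (10) holds for $\sigma$-odd polynomials too.

Treat the stereographic coordinate $\zeta$ and its conjugate $\zeta'$ as independent variables. Then

$$
h-E=\frac{\mathcal P(\zeta,\zeta')}{(1+\zeta\zeta')^k},\qquad
\dot h\,d\tau\propto\frac{\dot{\mathcal P}\,d\zeta}{(1+\zeta\zeta')^2\,\partial_{\zeta'}\mathcal P},
$$

with $\mathcal P,\dot{\mathcal P}$ of bidegree $(k,k)$. By Bertini's theorem, the curve $\Sigma=\{\mathcal P=0\}\subset\mathbb{CP}^1\times\mathbb{CP}^1$ is almost surely smooth and connected. This includes $\beta=1$, since symmetric polynomials have no base points.

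Let $\mathcal D$ be the divisor cut out on $\Sigma$ by $1+\zeta\zeta'=0$. It is nonempty, invariant under conjugation, and has no real points. By adjunction and $H^1(\mathbb{CP}^1\times\mathbb{CP}^1,\mathcal O)=0$, the forms $\dot h\,d\tau$ span all meromorphic differentials with poles bounded by $2\mathcal D$.

These include the holomorphic differentials and those with simple poles on $\mathcal D$, which together with their conjugates span $H^1(\Sigma\setminus\mathcal D,\mathbb C)$. By Eq. (10), $\gamma$ bounds in $\Sigma\setminus\mathcal D$. It is thus the boundary of a combination of those components of $\Sigma\setminus\Sigma(\mathbb R)$ that miss $\mathcal D$.

The complement of the real locus of a smooth connected real curve has either one component, or two exchanged by conjugation. In either case every component meets $\mathcal D$. Hence $\gamma=0$, a contradiction. ∎

*The limit $n\to\infty$.* By Lemma 8, every nonzero integer combination of the $S_i$ has, locally in $(v,E)$, a nonzero gradient almost everywhere. It therefore maps absolutely continuous measures to absolutely continuous measures. The Riemann–Lebesgue lemma and Weyl's criterion show that the phases $\theta_i$ modulo one become uniform, independent of one another and of $(v,E)$.

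An interval of unfolded length $s$ is then empty with limiting conditional probability $\prod_{\rm classes}(1-w_is)_+$, the usual product for independent sequences [19].

The quantity $N^{-1}\sum_j(e_{j+1}-e_j-s)_+$ is the fraction of such intervals in $[0,N]$ that are empty, up to end corrections. These vanish because the quantization rule gives $e_1/N\to0$ and $e_N/N\to1$. A uniform unfolded energy corresponds to $E=h(x)$ with $x$ uniform. Thus $\int(t-s)_+P_{n,k}(dt)$ converges to the right side of Eq. (1).

These functions of $s$ are convex, with right derivative $-P_{n,k}(s,\infty)$, so weak convergence and Eq. (1) follow. Differentiation at zero gives

$$
P_k(\{0\})=1-\mathbb E\int\sum_{\rm classes}w_i\,dx,
$$

which is the stated weight.

*The limit $k\to\infty$.* Almost surely, $F(0)$ is a nonzero regular value of $F$, by Sard's theorem and stationarity. The level line through the origin is bounded, by the circuits of Sec. IV B. Such a closed regular curve, together with its period, is stable under local $C^2$ perturbations.

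For fixed $x\notin\Gamma$, the torus through $x$ therefore avoids $\Gamma$ with probability tending to one, and its $S_i'$ is $O(1/k)$ in probability. A self-retracing torus must meet $\Gamma$. Hence $\sum_{\rm classes}w_i\to\beta/2$ in probability.

The points with $\sum_jS_j'(h(x))<\varepsilon$ and $|h(x)|<\varepsilon^{-1/2}$ have area at most $2\sqrt\varepsilon$, and $\operatorname{Var}h\le2$. So the weight of the torus through $x$ tends to zero in probability. Its area average equals $\int\sum_iw_i^2\,dx$, and consequently $\max_iw_i\to0$ in probability.

The right side of Eq. (1) thus tends to $e^{-\beta s/2}$, which gives the two limits in Theorem 3. ∎

## VI. Summary and conclusions

We have proved that the Shnirelman peak of the two-level boson ensemble keeps a positive weight for every ratio $k/n<1$, and that almost all levels are paired when $1\ll k\ll n$. Time reversal forces every odd cluster of levels to connect the two hemispheres, and localization makes this rare. The disappearance seen near $k/n=0.925$ in Ref. [7] is therefore not a threshold of the large-$n$ limit, although the surviving weight may be very small. In the dense limit, the exponential tail arises from the superposition of many small tori at each energy.

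Some questions remain open. We do not expect the lower bound in Theorem 1(a) to be sharp. Theorem 3 takes $n\to\infty$ before $k\to\infty$, and we have not determined the full spacing distribution for $k\propto n$. The crossover to Wigner–Dyson statistics is confined by our results to $n-k=o(n)$, but its precise location is unknown.
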